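\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\dtwovpt}{\ensuremath{\mathsf{D2VPT}}\xspace}
\newcommand{\lmark}{{\triangleright}}
\newcommand{\rmark}{{\triangleleft}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lft}{\operatorname{left}}
\newcommand{\rgt}{\operatorname{right}}
\newcommand{\Block}{\textsc{Block}\xspace}
\newcommand{\Chain}{\textsc{Chain}\xspace}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\title{Evaluating Two-Way Visibly Pushdown Transducers\\ without the Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transformations of nested words that are definable in monadic second-order
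logic (MSO) can be evaluated in two classical ways. A two-way visibly pushdown
transducer uses a stack, hence memory linear in the depth $d$ of the input. A
logspace algorithm uses pointers, hence memory logarithmic in its size $n$. On
balanced trees the two bounds coincide. In this paper we go below both. We show
that every MSO transduction of nested words is computed by a deterministic
machine with one two-way input head in space
$O(\log d+\log n/\log\log n)$. This bound has the following consequences and
properties:
\emph{i)} it is \emph{sublogarithmic} whenever $d=n^{o(1)}$, and it is
$O(d/\log d)$ on ranked trees;
\emph{ii)} it is \emph{optimal} whenever $d\geq n^{1/\log\log n}$;
\emph{iii)} it extends to a \emph{decidable dichotomy} for all deterministic
two-way visibly pushdown transducers: those of polynomial size increase satisfy
the bound, and the others need space $\Omega(d)$ already on ranked trees.
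The algorithm is catalytic: all levels of its recursion compute in the same
memory cells and restore them afterwards.
\end{abstract}

\section{Introduction}

\paragraph{Nested words and their transductions}
A nested word is a tree written with opening and closing tags, as in an XML
document. Regular properties of nested words are those of visibly pushdown
automata~\cite{AM09}. Dartois, Filiot, Reynier and Talbot~\cite{DFRT16} gave
the corresponding two-way model for transformations, the \emph{deterministic
two-way visibly pushdown transducers} (\dtwovpt). They proved that the
single-use \dtwovpt define exactly the MSO transductions from nested words to
words, and that general \dtwovpt define more.

The first argument that they give for their model is memory. A \dtwovpt is run
on a read-only document with one head and $O(d)$ bits, where $d$ is the depth
of the document. It is natural to ask how much of this memory the
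transformation really needs.

\paragraph{Stacks and pointers}
For a one-way head, memory linear in the depth is unavoidable, even for Boolean
queries~\cite{GKS07}; the memory needed by one-way transductions is studied
in~\cite{FGRS17}. For a two-way head there is a second bound. Regular
properties of nested words of size $n$ are decidable in space
$O(\log n)$~\cite{BV83}, and the same bound follows for MSO transductions by
keeping a few more pointers into the input.

On a complete binary tree both bounds are $\Theta(\log n)$, and both look hard
to improve. Suppose that the inner nodes denote operations on a finite set, and
that we must print the maximal subterms having a given value. A recursive
evaluation holds a pending value at each level of the tree. An evaluation with
$o(\log n)$ bits can hold neither these values, nor the address of the node
that it is reading, nor even the size of the input.

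\paragraph{Objective}
Our goal is to show that such an evaluation exists nevertheless, for all MSO
transductions and for trees of any shape and subpolynomial depth. Throughout
the paper, $\log x$ stands for $\max(1,\log_2x)$, and we put
\[
\sigma(n,d)=\log d+\frac{\log n}{\log\log n}.
\]
The machines are ordinary deterministic Turing machines with a two-way
read-only input tape and a write-only output tape. They receive no advice and
no bound on $n$ or $d$. The transducer is fixed, and the constants in our
bounds depend on it.

\paragraph{Contributions}
We obtain the following results.
\begin{description}
\item[memory] Every \dtwovpt of polynomial size increase, and in particular
every MSO transduction of nested words, is computable in space
$O(\sigma(n,d))$. The same machine runs in time $d^{O(1)}n^{1+o(1)}$. An
example beyond MSO is the transformation that prints the subtree of every node.
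\item[dichotomy] Every other \dtwovpt needs space $\Omega(d)$ on a family of
inputs of bounded degree, so that its own stack is asymptotically optimal. It
is decidable which case holds (Theorem~\ref{thm:main}).
\item[lower bound] The term $\log d$ is necessary already for a regular
language (Proposition~\ref{prop:lower}). So the worst-case space needed by MSO
transductions is $o(\log n)$ exactly when $d=n^{o(1)}$, and it is
$\Theta(\log d)$ when $d\geq n^{1/\log\log n}$. We do not prove that the second
term of $\sigma$ is optimal.
\end{description}

The proof cuts the tree into blocks, according to the order of magnitude of the
subtree sizes. A branch meets only $O(\log n/\log\log n)$ blocks. Each block
is described by a small branching program, which is executed in memory that the
enclosing blocks are using at the same time. Only constantly many bits per
block are private. In particular no return address is stored: after a recursive
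call, the place in the program is recomputed from the shape of the tree around
the head.

Several ingredients come from earlier work. Computing in occupied registers
goes back to Barrington~\cite{Bar89} and Ben-Or and Cleve~\cite{BC92}, and was
made a model of computation in~\cite{BCKLS14}. The closest earlier result is
that of Cleve~\cite{Cle91}, who groups the levels of a balanced formula of size
$s$ to obtain bounded-width programs of length $s^{1+\epsilon}$. For acceptance
of complete binary trees, our algorithm can be viewed as this idea with groups
of growing height. We run a branching program by propagating register contents
along its edges twice and comparing the outcomes, as in
Potechin~\cite{Pot17} and Cook and Pyne~\cite{CP25}. Catalytic algorithms for
tree evaluation~\cite{CM24} and for formulas~\cite{MSW26} pursue other goals
and use at least logarithmic memory. We compare subtree sizes through their
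residues, a method of Dietz, Macarie and Seiferas~\cite{DMS94} whose
relevance to sublogarithmic space was shown in~\cite{ABH01}. Like~\cite{DFRT16},
we also use the rewinding technique of Hopcroft and Ullman~\cite{HU67}. What we
add is a way to do all this on trees of arbitrary shape without any pointer,
and to produce the output of a two-way transducer while doing so.

\paragraph{Application 1: Regular tree languages}
The result appears to be new already for acceptance. Every regular property of
ranked or unranked trees, such as validity for a fixed XML schema, is decidable
in space $O(\log n/\log\log n)$ on documents of polylogarithmic depth. The same
holds for the value of a term over a fixed finite algebra.

\paragraph{Application 2: Ranked trees}
On trees of bounded degree we have $\log n=O(d)$. Every MSO transduction of
such trees is therefore computable in space $O(d/\log d)$. This is less than
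one bit per level of the stack.

\paragraph{Organisation of the paper}
Section~\ref{sec:automata} treats the evaluation of automata.
Section~\ref{sec:transducers} uses it to simulate transducers.
Section~\ref{sec:space} proves the dichotomy and the lower bound, and
Section~\ref{sec:discussion} lists what remains open.

\section{Evaluating automata on nested words}\label{sec:automata}

\subsection{Definitions}

Let $\Sigma$ be a finite alphabet divided into call and return symbols. A word
is \emph{nested} if its calls and returns are balanced like opening and closing
brackets; any call may be matched with any return. An \emph{input} is a word
$\lmark w\rmark$, where $w$ is nested, $\lmark$ is a new call and $\rmark$ a
new return.

We regard an input as an ordered tree. Its \emph{nodes} are the matching pairs
of positions, and the \emph{label} of a node is its pair of symbols. The root
is the pair of markers and has depth $1$. We write $|v|$ for the number of
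nodes in the subtree of $v$, $n$ for the total number of nodes, and $d$ for the
largest depth. The \emph{degree} is the largest number of children of a node.

The head of a machine is \emph{at $v$} if it is on the call of $v$. Our
machines always keep the nesting depth of the head in a counter. With
$O(\log d)$ bits they can read the label of $v$. They can test for, and move
to, its parent, its first or last child, or an adjacent sibling. After storing
the depth of $v$, they can come back to $v$ from any descendant. In general
they cannot come back to $v$ from its parent, since $v$ may have very many
siblings. We call a procedure a \emph{query} if it ends with the head at the
node where it started.

\begin{definition}
A \emph{hedge algebra} is a finite monoid $H$ with a map $\varphi_a:H\to H$ for
each label $a$. The \emph{value} of a node $v$ with label $a$ and children
$u_1,\dots,u_m$ is
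\[
\val(v)=\varphi_a\bigl(\val(u_1)\cdots\val(u_m)\bigr),
\]
where the empty product is $1$. We write $\lft(v)$ and $\rgt(v)$ for the
products of the values of the left, respectively right, siblings of $v$.
\end{definition}

We fix a hedge algebra until the end of this section.

\subsection{Decomposing the input into blocks}

The decomposition depends on subtree sizes, which we cannot afford to write
down. The following form of comparison by residues~\cite{DMS94} is enough.

\begin{lemma}\label{lem:sign}
Let $M$ be the product of the first $\ell$ primes. There is an algorithm that,
given $\ell$ and access to the residues of an integer $z$ modulo these primes,
always halts, uses space $O(\log\ell)$, and returns the sign of $z$ provided
that $|z|<M/8$.
\end{lemma}

\begin{proof}
The primes have $O(\log\ell)$ bits, and $M\leq2^{\ell^2}$. For $t\geq0$ put
$x_t=2^tz/M$. For each of the primes $p$, let $a_p$ be the residue of
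$2^tz\,(M/p)^{-1}$ modulo $p$. By the Chinese remainder theorem,
$x_t\equiv\sum_pa_p/p\pmod1$. Truncate each fraction to
$\lceil\log_2(16\ell)\rceil$ binary places and add them modulo $1$. This gives
a number $\theta_t\in[-\frac12,\frac12)$ that is within $\frac1{16}$ of $x_t$
modulo $1$. The algorithm tries $t=0,1,\dots,\ell^2$ and returns the sign of
the first $\theta_t$ with $|\theta_t|\geq\frac18$. If there is none, it returns
$0$. All this takes space $O(\log\ell)$.

Suppose that $|x_t|<\frac38$, as is the case for $t=0$. Then
$|\theta_t-x_t|\leq\frac1{16}$ holds in the reals. If the algorithm stops at
$t$, it follows that $\theta_t$ and $z$ have the same sign. If it does not,
then $|x_t|<\frac3{16}$, and so $|x_{t+1}|<\frac38$. For $z\neq0$ we have
$|x_{\ell^2}|\geq1$, so the algorithm stops at some $t$. For $z=0$ it does not.
\end{proof}

\begin{definition}
Let $\rk$ map the nodes to $\{0,\dots,R\}$, and call $\rk(v)$ the \emph{rank}
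of $v$. A node is \emph{heavy} if it has a parent of the same rank, and
\emph{light} otherwise. A \emph{block} consists of a light node, its
\emph{root}, and of the nodes reached from it by repeatedly moving to a heavy
child. The \emph{leaves} of a block are its nodes without a heavy child.

The map $\rk$ is a \emph{$(K,R)$-grading} if no node has a larger rank than its
parent and no block has more than $K$ leaves.
\end{definition}

In a $(K,R)$-grading, each branch contains at most $R+1$ light nodes.

\begin{lemma}\label{lem:grading}
Let $c\geq1$ be a fixed integer. In space $O(\log d+\log\log n)$, a machine can
select a $(K,R)$-grading of its input with $K\geq2$,
\[
K^c=O\bigl(\sqrt{\log n}\bigr)\qquad\text{and}\qquad R=O(\log n/\log\log n).
\]
The rank of a node is then given by a query using the same space.
\end{lemma}

\begin{proof}
For an integer $b\geq1$ put
\[
\kappa=\max\Bigl(1,\Bigl\lfloor\frac{\log_2b}{2c}\Bigr\rfloor\Bigr),\qquad
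K=2^\kappa,\qquad R=\lfloor b/\kappa\rfloor,\qquad \ell=b+4 .
\]
Let $\rk_b(v)$ be the largest $r\leq R$ for which the algorithm of
Lemma~\ref{lem:sign} declares $|v|-K^r$ to be nonnegative, or $0$ if there is
no such $r$. A residue of $|v|$ is obtained by scanning the subtree of $v$ and
coming back. So $\rk_b$ is computed by a query in space $O(\log d+\log b)$,
whether or not the comparisons are correct.

In the same space we can test whether $\rk_b$ is a $(K,R)$-grading. Go through
the nodes $v$ in document order, and for each of them go through its subtree.
Check that no node there has rank above $\rk_b(v)$. Check also that at most $K$
nodes there have rank $\rk_b(v)$ and no child of that rank.

The machine tries $b=1,2,\dots$ and keeps the first $b$ that passes the test.
Suppose that $n\leq2^b$. All the differences $|v|-K^r$ then have absolute value
at most $2^b<M/8$, so $\rk_b(v)=\lfloor\log_K|v|\rfloor$. This map does not
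increase along branches. The root of a block of rank $r$ has size below
$K^{r+1}$, and its leaves have disjoint subtrees of size at least $K^r$. So
there are fewer than $K$ leaves, and the test succeeds. Hence the selected $b$
is at most $\lceil\log n\rceil$. The bounds follow from
$K^c\leq\max(2^c,\sqrt b)$ and $R=O(b/\log b)$.
\end{proof}

The selected ranks need not reflect the true sizes. From now on we use only
that they form a grading.

\begin{lemma}\label{lem:heavy}
Whether a node is heavy is decided by a query in space
$O(\log d+\log\log n)$.
\end{lemma}

\begin{proof}
The root is light. At another node $v$, compute $r=\rk(v)$ and walk left,
counting the siblings of rank $r$, until $K$ have been seen or the list ends.
If $K$ have been seen, then $v$ is light, for otherwise its block would have
more than $K$ leaves. We get back to $v$ by counting $K$ siblings of rank $r$
to the right. If only $j<K$ have been seen, we go to the parent and compare its
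rank with $r$. We then go down to its $(j+1)$-th child of rank $r$, which is
$v$.
\end{proof}

Inside a block we can afford pointers. The \emph{address} of a node $v$
consists of its depth and of a list of indices. The list has an entry for each
strict ancestor of $v$ in its block that has several heavy children, telling
which of these children leads to $v$. There are fewer than $K$ entries, each at
most $K$, so an address has $O(K\log K+\log d)$ bits. It is computed by
climbing from $v$ to the root of the block, and it leads from that root back to
$v$.

\subsection{Evaluating a block in occupied memory}

A \emph{program} of length $s$ consists of finite sets $L_0=\{*\}$,
$L_1,\dots,L_{s-1}$, $L_s=H$ and maps $\delta_i:L_{i-1}\times H^H\to L_i$. On
arguments $g_1,\dots,g_s\in H^H$ it starts at $x_0=*$, puts
$x_i=\delta_i(x_{i-1},g_i)$, and returns $x_s$.

\begin{lemma}\label{lem:program}
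Given an ordered tree with $s$ nodes, one can construct in space $(2s)^{O(1)}$
an enumeration $\pi_1,\dots,\pi_s$ of its nodes and a program of length $s$ and
size $(2s)^{O(1)}$ with the following property. Assign any $g_\pi\in H^H$ to
each node $\pi$, and define
$W(\pi)=g_\pi\bigl(W(\pi'_1)\cdots W(\pi'_j)\bigr)$, where
$\pi'_1,\dots,\pi'_j$ are the children of $\pi$. Then on
$g_{\pi_1},\dots,g_{\pi_s}$ the program returns the value of $W$ at the root.
\end{lemma}

\begin{proof}
Write the value at the root as a binary term whose operations are product and
function application. Its leaves are the $g_\pi$, each occurring once, and at
most $s$ constants $1$. Evaluate it with a stack, always starting with an
operand that has the most leaves, as in~\cite{SU70}. The second operand has at
most half of the leaves, so by induction the stack never holds more than
$\log_2(2s)+1$ elements of $H\uplus H^H$. The order of evaluation depends only
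on the tree, and defines the enumeration.

For $0<i<s$ let $L_i$ be the set of possible stack contents just before the
$(i+1)$-th argument is read. Let $\delta_i$ perform the intervening steps;
$\delta_1$ also performs those before the first argument, and $\delta_s$
completes the evaluation. Each $L_i$ has $(2s)^{O(1)}$ elements, and the tables
can be written down directly.
\end{proof}

\begin{theorem}\label{thm:eval}
The value of a node is computed by a query in space $O(\sigma(n,d))$.
\end{theorem}

\begin{proof}
Choose $c\geq2$ such that the space and size in Lemma~\ref{lem:program} are
$O(K^c)$ whenever $s\leq2K$. Take the grading of Lemma~\ref{lem:grading} for
this $c$.

We give a recursive query \Block that computes the value of a light node. To
evaluate an arbitrary node $v$, we store its depth in one global register and
regard $v$ as light until the query ends. The head stays in the subtree of $v$,
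where all blocks still have at most $K$ leaves.

\medskip\noindent\emph{Chains.}
Let $B$ be a block. For a node $u$ of $B$ we define three elements of $H$.
\begin{itemize}
\item If $u$ is heavy, $\lambda(u)$ is the product of the values of the maximal
sequence of light siblings immediately to its left.
\item If $u$ is the last heavy child of its parent, $\rho(u)$ is the product of
the values of its right siblings.
\item If $u$ is a leaf of $B$, $\mu(u)$ is the product of the values of its
children.
\end{itemize}
In all other cases these elements are $1$. With $a$ the label of $u$, put
\[
g_u(x)=\lambda(u)\,\varphi_a\bigl(\mu(u)\,x\bigr)\,\rho(u),\qquad
W(u)=\lambda(u)\val(u)\rho(u).
\]
Let $u_1,\dots,u_j$ be the heavy children of $u$. Then
$\mu(u)W(u_1)\cdots W(u_j)$ is the product of the values of all children of
$u$, whether $j=0$ or $j>0$. Hence
\begin{equation}\label{eq:W}
W(u)=g_u\bigl(W(u_1)\cdots W(u_j)\bigr).
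\end{equation}
At the root of $B$, $W$ equals $\val$.

A \emph{chain} is a maximal sequence $\pi=v_1,\dots,v_m$ of nodes of $B$ in
which each $v_{i+1}$ is the only heavy child of $v_i$. Its \emph{top} is $v_1$,
and we put $g_\pi=g_{v_1}\circ\dots\circ g_{v_m}$. The chains partition $B$ and
form an ordered tree with $s<2K$ nodes. By~\eqref{eq:W}, the program that
Lemma~\ref{lem:program} builds for this tree computes the value of the root of
$B$ from the $g_\pi$.

\medskip\noindent\emph{Memory.}
Apart from the parameters of the grading and the two depth registers, the work
tape has three parts.
\begin{itemize}
\item An array $C$ of $O(K^c)$ bits is shared by all active calls. We show that
\Block is correct for every initial content of $C$, and restores that content.
\item A scratch area has $O(K^c+\log d+\log\log n)$ bits. Nothing written there
before a recursive call is used after it.
\item A stack holds constantly many bits for each active call.
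\end{itemize}
The proof is by induction on the rank of $B$. The recursive calls are made at
light children of nodes of $B$, and these have smaller rank.

\medskip\noindent\emph{Computing $g_\pi$.}
The following query \Chain starts at the top of a chain $\pi$ and computes
$g_\pi$. It descends the chain, composing the maps $g_u$ as it goes.

To find $\lambda(u)$ for a heavy $u$, it walks left over the light siblings,
calling \Block at each and multiplying the results. It finds $u$ again as the
first heavy node to the right of these siblings. It treats $\rho(u)$
symmetrically. To find $\mu(u)$, it calls \Block at each child and then moves
up. At the bottom of the chain, it climbs to the first node that is light or
has a heavy sibling. This node is the top.

All the tests involved reduce to Lemma~\ref{lem:heavy} and use only the scratch
area. Across a recursive call, \Chain retains a control state and constantly
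many elements of $H$ and $H^H$. It keeps them on the stack. By induction it
leaves $C$ unchanged.

\medskip\noindent\emph{Running the program.}
Suppose that the head is at the top of a chain. Without any recursive call, the
machine can compute its address, traverse $B$ from the root, and write down the
tree of chains and the program. It thereby learns the index $i$ of the chain at
which it started, and it can move to the top of any chosen chain. This uses
only the scratch area.

Assign a cell $C[i,x]$ to each $0\leq i\leq s$ and $x\in L_i$, in a way that
depends only on the program. For $1\leq i\leq s$ let $A_i$ be the operation
\[
\text{for each }x\in L_{i-1}:\qquad
C[i,\delta_i(x,g_{\pi_i})]\ \leftarrow\
C[i,\delta_i(x,g_{\pi_i})]\oplus C[i-1,x].
\]
It is linear over $\mathbb F_2$ and is its own inverse. To execute it, the
machine goes to the top of $\pi_i$ and calls \Chain. \emph{After} this call it
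recomputes $i$ and the program from the position of the head, and then updates
$C$. Thus it can make a \emph{forward pass} $A_1,\dots,A_s$ or a \emph{backward
pass} $A_s,\dots,A_1$ without ever putting $i$ on the stack. A backward pass
undoes a forward pass. \Block does the following.
\begin{enumerate}
\item Make a forward pass, copy the $|H|$ bits $C[s,h]$ to the stack, and make
a backward pass.
\item Flip $C[0,*]$ and make a forward pass. Record the element $h$ for which
$C[s,h]$ differs from its copy.
\item Make a backward pass, flip $C[0,*]$, go to the root of $B$, and return
$h$.
\end{enumerate}
This restores $C$. Let $x_0,\dots,x_s$ be the computation of the program on the
$g_\pi$. Applied to the array whose only nonzero cell is $C[0,*]$, a forward
pass produces the array whose nonzero cells are the $C[i,x_i]$. By linearity,
the results of the two forward passes differ exactly in these cells, whatever
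$C$ contained initially. So the element $h$ of step 2 is unique and equals
$x_s$, the value of the root of $B$.

At most $R+1$ calls of \Block are active at a time. The total space is
$O(R+K^c+\log d+\log\log n)=O(\sigma(n,d))$.
\end{proof}

\section{Evaluating two-way visibly pushdown transducers}
\label{sec:transducers}

\subsection{Definitions}

We recall the model of~\cite{DFRT16}, up to inessential conventions at the
markers. A \dtwovpt $T$ has finitely many states, a stack, and a head placed
between two input symbols. A \emph{mode} is a state together with a direction.
In one step the head crosses the adjacent symbol in the current direction, $T$
appends a word to the output, and a new mode is chosen. Crossing a call
rightwards or a return leftwards pushes one stack symbol. The other two kinds
of step pop one. A step, if it is defined, is determined by the mode, the input
symbol and, for a pop, the popped symbol. The run starts to the left of
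$\lmark$ in the initial mode. It accepts if it arrives to the right of $\rmark$
in a final rightward mode. The transduction of $T$ maps each accepted input to
the output of its run. It has \emph{polynomial size increase} if the output has
length $n^{O(1)}$. A machine \emph{computes} it if it halts on all inputs,
accepts the same ones, and produces the same output on them.

A \emph{visit} of a node $v$ starts with a step that pushes while crossing a
symbol of $v$, and ends with the step that pops the same stack entry. The last
step also crosses a symbol of $v$. The \emph{entry mode} is the mode before the
first step. A visit is determined by its entry mode and the subtree of $v$. It
is \emph{productive} if it ends and its output is not empty.

The \emph{summary} of $v$ consists of its label and of the following data for
each entry mode: whether the visit ends and, if so, on which side of $v$, in
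which mode, and whether it is productive. There are finitely many summaries.
The whole run is a sequence of visits of the root, so the summary of the root
determines their entry modes and whether the input is accepted.

\begin{lemma}\label{lem:algebra}
One can construct from $T$ a hedge algebra with the following properties.
\begin{enumerate}
\item The value of a node determines its summary.
\item Let $u$ be a child of $v$. Whether the visit of $v$ with entry mode $q$
contains a visit of $u$ with entry mode $q'$ is determined by $q$, $q'$, the
label of $v$, and the triple $(\lft(u),\val(u),\rgt(u))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the set of possible summaries. Between its first and last steps, a
visit of $v$ is a sequence of visits of children. For a given label and entry
mode, this sequence is the run of a two-way finite automaton on the word in
$S^*$ formed by the summaries of the children. Such automata accept regular
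languages, effectively~\cite{She59}. So for each label $a$ and summary $s$, the
words $y\in S^*$ that give a node labelled $a$ the summary $s$ form a regular
language. Likewise, the property in item 2 is a regular property of words with
one marked position.

Take a surjective morphism $\eta$ from $S^*$ to a finite monoid $H$ that is
injective on $S$ and refines, on unmarked words, the syntactic congruences of
all these languages. Put $\varphi_a(\eta(y))=\eta(s)$, where $s$ is the summary
given by $a$ and $y$. By induction, the value of a node is the image of its
summary under $\eta$. Both items follow.
\end{proof}

We fix this algebra. The \emph{letter} of a node $v$ is the triple
$(\lft(v),\val(v),\rgt(v))$. The \emph{branch word} of $v$ is the sequence of
letters from the root down to $v$ inclusive.

\begin{definition}
The \emph{branch automaton} $\cB$ of $T$ is the following nondeterministic
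finite automaton, restricted to its reachable states. It has an initial state
$\iota$. Its other states are the pairs $(h,q)$ such that $h$ is the value of a
node whose visit with entry mode $q$ is productive. It has two kinds of
transition.
\begin{itemize}
\item It goes from $\iota$ to $(h,q)$ on $(1,h,1)$ if $h$ is the root value of
an accepted input whose run visits the root with entry mode $q$.
\item It goes from $(h,q)$ to $(h',q')$ on $(l,h',r)$ under three conditions.
First, $h'$ is the value of a tree over $\Sigma$, and $l$ and $r$ are products
of such values. Second, $h=\varphi_a(lh'r)$, where $a$ is the label determined
by $h$. Third, the property in item 2 of Lemma~\ref{lem:algebra} holds for $q$,
$q'$, $a$ and $(l,h',r)$.
\end{itemize}
A \emph{double loop} is a pair of distinct paths with the same label from a
state to itself.
\end{definition}

Double loops are the classical criterion for exponential
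ambiguity~\cite{WS91}. The automaton $\cB$ is computable from $T$, and the
existence of a double loop is decided by a search in $\cB\times\cB$.

In an accepting run, a productive visit of $v$ lies inside one visit of each
strict ancestor, and these visits are productive too. The values of the nodes
and the entry modes of the visits form a path of $\cB$ from $\iota$, labelled
by the branch word of $v$. We call it the \emph{path of the visit}. Conversely,
every path from $\iota$ with this label is the path of some productive visit of
$v$. This follows from Lemma~\ref{lem:algebra} by induction on the depth of
$v$.

\subsection{Moving through the input}

Theorem~\ref{thm:eval} gives information about the subtree of the current node.
A transducer also needs information from outside that subtree, where the head
cannot go without losing its place. We maintain this information as the head
moves. Along a list of siblings we use the following result, applied to the
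automata that multiply elements of $H$ from left to right and from right to
left.

\begin{lemma}[Hopcroft and Ullman~\cite{HU67}]\label{lem:HU}
For each finite monoid $H$ and $e\in\{-1,+1\}$ there is a deterministic two-way
finite automaton with the following behaviour on every word $h_1\dots h_m$ over
$H$, placed between end markers. If it starts at position $i$ with the pair of
products $(h_1\cdots h_{i-1},\,h_{i+1}\cdots h_m)$ in its state, and
$1\leq i+e\leq m$, then it stops at position $i+e$ with the corresponding pair
for that position.
\end{lemma}

A \emph{cursor} designates a node, initially the root. It can be moved to the
parent, to the first or last child, or to an adjacent sibling. Its user gives
each node on the branch from the root to the cursor a \emph{mark} from a fixed
finite set. The marks can be looked up by depth, and only the mark at the
cursor may be changed. Let $\cD$ be a fixed deterministic automaton that reads
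pairs consisting of a letter and a mark. Let $X(v)$ be its state after reading
the strict ancestors of $v$ from the root downwards.

\begin{lemma}\label{lem:cursor}
A cursor can be implemented in space $O(\sigma(n,d))$, not counting the marks,
so that the letter of the designated node $v$ and the state $X(v)$ are
available on request.
\end{lemma}

\begin{proof}
Between operations the head is at $v$. We use the grading from the proof of
Theorem~\ref{thm:eval}, and keep a stack with the record
$(\lft(u),\rgt(u),X(u))$ for each \emph{light} node $u$ from the root down to
$v$ inclusive. It has $O(R)$ bits. A record stays valid while the cursor is in
the subtree of $u$, because the marks above $u$ do not change. Values are
obtained from Theorem~\ref{thm:eval}, which runs on its own part of the work
tape.

\emph{Requests.} If $v$ is light, the top record and $\val(v)$ give the answer.
Otherwise compute the address of $v$. This takes the head to the root $u_0$ of
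its block, whose record is on top of the stack. Follow the address down through
the nodes $u_0,u_1,\dots,u_j=v$. The letter, the mark and the state $X$ of
$u_i$ determine $X(u_{i+1})$. The letter of $u_{i+1}$ is found by evaluating
the children of $u_i$ in turn. During and after this scan, $u_{i+1}$ is
recognised by its index among the heavy children. We arrive at $v$ with the
required data, having used $O(K\log K+\log d)$ further bits.

\emph{Moves.} To move to the parent, pop the record of $v$ if $v$ is light, and
go up.

To move to the first or last child $u$, make a request at $v$ and deduce
$X(u)$. One of $\lft(u)$ and $\rgt(u)$ is $1$. Compute the other by scanning
the children, return to the proper end of the list, and push a record if $u$ is
light.

To move to an adjacent sibling $u$, make a request at $v$, and pop its record
if $v$ is light. Run the automaton of Lemma~\ref{lem:HU} on the list of
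siblings, computing the value of a sibling whenever the automaton reads it. It
stops at $u$ with $\lft(u)$ and $\rgt(u)$, and $X(u)=X(v)$. Push a record if
$u$ is light.
\end{proof}

\subsection{Removing the stack}

\begin{theorem}\label{thm:sim}
If the branch automaton of a \dtwovpt $T$ has no double loop, then the
transduction of $T$ is computable in space $O(\sigma(n,d))$.
\end{theorem}

\begin{proof}
The machine first evaluates the root, and rejects if $T$ does not accept. It
then follows the run of $T$ with a cursor, entering only the productive visits.
In place of the stack of $T$, it maintains the path of the innermost visit that
it has entered and not yet left.

\medskip\noindent\emph{Storing the path.}
The machine stores the last state of the path. It also stores each transition
of the path that goes from one strongly connected component of $\cB$ to
another, with the depth at which it occurs. There are constantly many such
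transitions, so this takes $O(\log d)$ bits. The first transition is always
stored, since nothing leads to $\iota$. A node whose transition is stored is
marked with the target of that transition, and all other marks are blank.

The states of $\cD$ are the sets of states of $\cB$. On a mark $p$ it goes to
$\{p\}$. On a blank mark it goes to the set of successors in $\cB$ under the
letter.

Appending a transition to the path is immediate. Suppose that we must remove
the last transition, which leads to a state $p$, and that the cursor is at the
corresponding node $v$. If this transition is stored, we know its source, and
we erase the entry and the mark. Otherwise let $p_0$ be the target of the last
stored transition. Then $p$ and $p_0$ are in the same component. The set $X(v)$
consists of the states reachable from $p_0$ on the part of the branch word that
follows that transition and ends at the parent of $v$. The source that we need
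belongs to $X(v)$ and has a transition to $p$ on the letter of $v$. No other
state has both properties. Indeed, two such states would give distinct paths
from $p_0$ to $p$ with the same label, and a path from $p$ back to $p_0$ would
complete them to a double loop. So a request to the cursor determines the
source.

\medskip\noindent\emph{Following the run.}
Suppose that $T$ is about to visit $v$ with entry mode $q$, and the cursor is
at $v$. The machine computes $\val(v)$. If the visit is not productive, it is
skipped, and the summary gives the side and the mode in which it ends. If it is
productive, the machine appends the transition to $(\val(v),q)$ to the path and
simulates the pushing step, including its output.

After a pushing step at $v$, or after a visit of a child of $v$, the next step
of $T$ is of one of two kinds. The current mode, the side on which the head of
$T$ stands, and a test for a child or a sibling tell which.
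\begin{itemize}
\item It may start a visit of a child of $v$. After a push, this is the first
or the last child. After a visit, it is the same child or an adjacent one. The
machine moves the cursor there and continues as above.
\item It may end the visit of $v$. The machine brings the cursor to $v$. The
last state of the path contains the entry mode of this visit, and this mode and
the label of $v$ determine the symbol that was pushed. So the popping step can
be simulated, including its output. The machine then removes the last
transition of the path.
\end{itemize}
After a visit of the root, either the run is over or another visit of the root
begins.

The skipped visits have empty output, and all other steps are simulated in
order. Hence the machine produces the output of $T$. Marks change only at the
cursor, so Lemma~\ref{lem:cursor} gives the space bound.
\end{proof}

\section{Space Complexity of Two-Way Visibly Pushdown Transducers}
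\label{sec:space}

\subsection{A dichotomy}

We use the standard fact that a halting deterministic machine with space $s$
makes at most $n\,2^{O(s)}$ steps. The same bound applies to the length of its
output.

\begin{theorem}\label{thm:main}
For a \dtwovpt $T$, the following conditions are equivalent, and they are
decidable.
\begin{enumerate}
\item The transduction of $T$ has polynomial size increase.
\item It is computable in space $O(\log d+\log n/\log\log n)$.
\item For each $D$, it is computable in space $o(d)$ on the inputs of degree at
most $D$.
\item The branch automaton of $T$ has no double loop.
\end{enumerate}
If they fail, then every machine computing the transduction uses space
$\Omega(d)$ on some infinite family of inputs of bounded degree.
\end{theorem}

\begin{proof}
Condition 4 is decidable, and it implies condition 2 by Theorem~\ref{thm:sim}.
Condition 2 implies condition 1 by the bound on the number of steps. For degree
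at most $D$, with $D\geq2$, we have $n\leq D^d$, and so
$\sigma(n,d)=O(d/\log d)$. Thus condition 2 implies condition 3 as well.

Suppose now that $\cB$ has a double loop with label $y$ at a state $(h,q)$, and
let $z$ label a path from $\iota$ to this state. For each $m$ there are at
least $2^m$ paths from $\iota$ labelled $zy^m$. We build an input $t_m$ with a
node whose branch word is $zy^m$.

Start with a fixed tree of value $h$, and go through the transitions of one of
these paths backwards, omitting the one from $\iota$. For a transition from
$(h_1,q_1)$ to $(h_2,q_2)$ on $(l,h_2,r)$, the tree built so far has value
$h_2$. Put it between fixed sequences of trees with products $l$ and $r$, and
add a parent with the label determined by $h_1$. By the definition of $\cB$,
the new tree has value $h_1$. The last tree built has the root value of an
accepted input, so it is itself an accepted input. This is $t_m$.

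The inputs $t_m$ have bounded degree, and their size and depth are
$\Theta(m)$. Each of the $2^m$ paths is the path of a productive visit of the
root of the starting tree. Different paths belong to different visits, and
different visits of a node do not overlap in time. So the output on $t_m$ has
length at least $2^m$. Condition 1 fails. Moreover, a machine that writes this
output in space $s$ satisfies $O(m)\cdot2^{O(s)}\geq2^m$, so $s=\Omega(m)$.
This is the last claim, and it shows that condition 3 fails too.
\end{proof}

\subsection{MSO-definable transductions}

Every MSO transduction from nested words to words has linear size increase and
is defined by a \dtwovpt~\cite{DFRT16}. Every regular language of nested words
is accepted by a deterministic visibly pushdown automaton~\cite{AM09}, which is
a \dtwovpt with empty output. So Theorem~\ref{thm:main} applies to both.

\begin{corollary}\label{cor:mso}
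Every MSO transduction of nested words is computable, and every regular
language of nested words is decidable, by a deterministic machine that uses
space $O(\log d+\log n/\log\log n)$ and time
$d^{O(1)}n^{1+O(1/\log\log n)}$. On inputs of bounded degree the space is
$O(d/\log d)$.
\end{corollary}

A classical crossing argument shows that the first term cannot be lowered.

\begin{proposition}\label{prop:lower}
There is a regular language of nested words such that every deterministic
machine deciding it uses space $\Omega(\log d)$ on some input with $n$ nodes
and depth $d$, for all $2\leq d\leq n$.
\end{proposition}

\begin{proof}
Take calls $a,b$ and returns $\bar a,\bar b$, and require each call to be
matched with its own barred letter. For $x\in\{a,b\}^{d-1}$ let $\bar x$ be its
barred mirror image. For $x,x'\in\{a,b\}^{d-1}$, the input
$\lmark\,x\,\bar{x}'\,(a\bar a)^{n-d}\,\rmark$ has $n$ nodes and depth $d$, and
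it must be accepted exactly when $x=x'$.

Suppose that the machine uses space at most $s$ on these inputs, so that its
memory has $N=2^{O(s)}$ configurations. In an accepting run, the sequence of
crossings of the boundary after $x$ does not repeat a configuration in the same
direction. There are at most $(2N+1)^{2N}$ such sequences. Two different
accepted inputs cannot have the same sequence, since the machine would then
accept the left part of one followed by the right part of the other. Hence
$2^{d-1}\leq(2N+1)^{2N}$, and $s=\Omega(\log d)$.
\end{proof}

\begin{corollary}
Consider inputs of depth $d=d(n)\geq2$. All MSO transductions are computable in
space $o(\log n)$ on these inputs if and only if $d=n^{o(1)}$. If
$d\geq n^{1/\log\log n}$, space $\Theta(\log d)$ is sufficient for all of them
and necessary for some.
\end{corollary}

\section{Discussion}\label{sec:discussion}

\paragraph{Very wide documents}
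When $d$ is smaller than $\log n/\log\log n$, the stack of the transducer is
still the better solution. One machine can achieve both bounds. It tries the
two algorithms without output under a doubling space budget, and then runs the
first that fits. Every \dtwovpt of polynomial size increase is thus computable
in space $O(\min(d,\sigma(n,d)))$.

\paragraph{The second term}
Our bounds do not match for shallow inputs. On complete binary trees the upper
bound is $O(\log n/\log\log n)$, and we have no lower bound close to it. The
method itself stops there: the shared array has at least one cell per chain, so
$K$ can be no larger than the available memory, and there are then about
$\log n/\log K$ levels of recursion. Determining the exact space on balanced
trees is the main question that we leave open.

\paragraph{Tree-walking machines}
If the input is a tree whose edges can be followed directly, then
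Proposition~\ref{prop:lower} does not apply. Finite memory is still not enough
for all regular tree languages~\cite{BC08}. Our upper bound carries over, since
such a machine can simulate a head on the linearisation. We do not know whether
the term $\log d$ can be removed in this model, which would give
sublogarithmic space on all trees.

\end{document}
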